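\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Localization for the $1/2$-fractional heat equation]{A short proof of the
localization theorem for the $1/2$-fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the localization theorem of Mateu and Prat for bounded
$1/2$-caloric potentials, and hence of their characterization of removable sets by a
capacity. The proof rests on one commutator estimate in the space variables, for which
Plancherel's theorem is enough.
\end{abstract}

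\maketitle

\section{Introduction}

This note concerns the removable singularities of bounded solutions of the
$1/2$-fractional heat equation. We work in $\R^{N+1}$, $N\geq1$, with space variable
$x\in\R^N$ and time variable $t\in\R$, and we write
$$\Lambda=(-\Delta_x)^{1/2},\qquad \Theta=\Lambda+\partial_t,\qquad
\Theta^*=\Lambda-\partial_t.$$
For $u\in L^\infty(\R^{N+1})$, the distribution $\Theta u$ is given by
$\langle\Theta u,\eta\rangle=\int u\,\Theta^*\eta$. The operator $\Theta$ has the
fundamental solution
$$P(x,t)=\begin{cases}p_t(x)&\text{if }t>0,\\ 0&\text{if }t\leq0,\end{cases}
\qquad\text{where}\quad p_t(x)=\frac{c_N\,t}{(t^2+|x|^2)^{\frac{N+1}2}}$$
is the Poisson kernel, normalized to have integral $1$ over $\R^N$.

A compact set $E\subset\R^{N+1}$ is called \emph{removable} if every bounded function $u$
with $\Theta u=0$ in $\R^{N+1}\setminus E$ satisfies $\Theta u=0$ in $\R^{N+1}$. Mateu and
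Prat \cite[Theorem 4.2]{MP} proved that this happens exactly when the capacity
$$\gamma^{1/2}_\Theta(E)=\sup\big\{|\langle\nu,1\rangle|:\ \nu\in\mathcal D',\
\supp\nu\subset E,\ \|P*\nu\|_\infty\leq1\big\}$$
vanishes. The difficulty lies in their localization theorem \cite[Theorem 3.1]{MP}: if
$\vphi$ is a $\mathcal C^1$ function supported on a cube $Q$ and
$\|\nabla\vphi\|_\infty\leq\ell(Q)^{-1}$, then
\begin{equation}\label{intro}
\|P*(\vphi\nu)\|_\infty\leq C(N)\,\|P*\nu\|_\infty.
\end{equation}
We give a new proof of these two theorems. The other results of \cite{MP} are not
revisited here.

As far as we know, the proof of \eqref{intro} in \cite{MP} is the only one available.
Hern\'andez, Mateu and Prat \cite[Remark 2.1]{HMP} adapt that proof to slightly less
regular cutoffs. Mart\'in-Ag\"uera and Prat \cite{MAP} have recently shown that
$\gamma^{1/2}_\Theta$ can be computed with positive measures only, and they rely on
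\cite{MP} for the link with removability. The argument of \cite{MP} estimates
$P*(\vphi\nu)$ pointwise, by testing $\nu$ against pieces of the kernel. It requires a
class of admissible functions, an auxiliary point at which a localized potential is under
control, and a decomposition into annuli, with a case analysis near the hyperplane where
$P$ is not differentiable. It also uses the $L^q$ boundedness of the Riesz transforms and
of the singular integrals with kernel $\nabla P$.

Our proof uses none of these tools. By duality, \eqref{intro} follows from the inequality
$$\|\Theta^*(\vphi w)\|_1\lesssim\|\Theta^*w\|_1$$
for potentials $w$ of the adjoint equation. The only term on the left that needs attention
is the commutator $[\Lambda,\vphi]w=\Lambda(\vphi w)-\vphi\Lambda w$, which acts on each
time slice separately. A time slice of $w$ is a superposition of Poisson integrals
$p_r*f$, and we show that on such a function the commutator loses only a factor
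$\log(2+1/r)$ in $L^1$. Since the logarithm is locally integrable, the integration in time
removes this loss.

The idea of localizing a potential through the product rule goes back to Vitushkin
\cite{V}. For the heat equation, localization is due to Mateu, Prat and Tolsa \cite{MPT}.
The closest work in method is that of Hern\'andez \cite[Section 3]{H}, who applies the
product rule for $(-\Delta)^s$ with $1/2<s<1$. There the potential is Lipschitz in $x$ and
the cutoff has a bounded Laplacian, while here the potential is merely bounded and the
cutoff has one derivative. The operator $[\Lambda,\vphi]$ is Calder\'on's first commutator
\cite{C}, but we do not use his theorem. The splitting of $\Lambda$ into small and large
jumps is a standard device in the theory of L\'evy processes, and the passage from $L^2$
to local $L^1$ bounds by the Cauchy--Schwarz inequality also appears in
\cite[Corollary 3.3]{MP}.

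Section \ref{sec-prelim} collects elementary facts about $P$ and $\Lambda$. In Section
\ref{sec-loc} we prove \eqref{intro}, for all Lipschitz cutoffs, and in Section
\ref{sec-cap} we deduce the characterization of removable sets.

\medskip

We close with some notation. Constants implicit in $\lesssim$ depend only on $N$. Cubes
have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. Dilates such as
$3B$ or $2Q$ are concentric. The symbol $\nabla$ is the gradient in all the variables of
the function at hand, and $\|\cdot\|_q$ is the $L^q$ norm in all of them.

\section{Preliminary estimates on $P$ and $\Lambda$}\label{sec-prelim}

We use the following textbook facts (see \cite[Chapter III]{S} and
\cite[Section 3]{DPV}). The operator $\Lambda$ has Fourier multiplier $|\xi|$, and
$\widehat{p_r}(\xi)=e^{-r|\xi|}$. If $F$ is bounded on $\R^N$ together with its
derivatives up to order two, then
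\begin{equation}\label{lambda}
\Lambda F(x)=\frac{c_N}2\int_{\R^N}\frac{2F(x)-F(x+h)-F(x-h)}{|h|^{N+1}}\,dh.
\end{equation}

Let $\check P(x,t)=P(-x,-t)$. For $\psi\in\mathcal C_c^\infty(\R^{N+1})$, the function
$w=\check P*\psi$ is smooth with bounded derivatives, and
\begin{equation}\label{duhamel}
w(\cdot,t)=\int_0^\infty p_r*\psi(\cdot,t+r)\,dr,\qquad
\Theta^*w=\check P*\Theta^*\psi=\psi.
\end{equation}
The last equality follows by integrating
$-\frac d{dr}\big[p_r*\psi(\cdot,t+r)\big]=p_r*(\Theta^*\psi)(\cdot,t+r)$ over $r>0$.

Given $r>0$, we write $\Lambda=S_r+L_r$, where $S_r$ and $L_r$ are the parts of the
integral \eqref{lambda} over $|h|\leq r$ (small jumps) and over $|h|>r$ (large jumps). The
multiplier of $S_r$ satisfies
$$0\leq c_N\int_{|h|\leq r}\frac{1-\cos(h\cdot\xi)}{|h|^{N+1}}\,dh
\leq c_N\int_{\R^N}\frac{1-\cos(h\cdot\xi)}{|h|^{N+1}}\,dh=|\xi|.$$
So Plancherel's theorem gives
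\begin{equation}\label{plancherel}
\|S_rF\|_2\leq\|\nabla F\|_2\qquad\text{for }F\in\mathcal C_c^\infty(\R^N).
\end{equation}

\begin{lemma}\label{local}
Let $B=B(z,r)$ be a ball in $\R^N$.
\begin{itemize}
\item[(a)] If $f\in L^1(\R^N)$ and $g=p_r*f$, then
$\displaystyle\ \sup_{3B}\big(|g|+r|\nabla g|\big)\lesssim(p_r*|f|)(z)$.
\item[(b)] If $F\in\mathcal C^\infty(\R^N)$, then
$\displaystyle\ \frac1{|B|}\int_B|S_rF|\lesssim
\sup_{3B}\Big(\frac{|F|}r+|\nabla F|\Big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|\nabla\log p_r(x)|=(N+1)|x|/(r^2+|x|^2)\leq(N+1)/r$. Hence
$p_r(x)+r|\nabla p_r(x)|\lesssim p_r(x')$ whenever $|x-x'|\leq3r$. Now convolve with $|f|$.

(b) Take $\chi\in\mathcal C_c^\infty(3B)$ with $0\leq\chi\leq1$, $\chi=1$ on $2B$ and
$|\nabla\chi|\lesssim1/r$. Then $S_rF=S_r(\chi F)$ on $B$. By Cauchy--Schwarz and
\eqref{plancherel}, the mean of $|S_rF|$ on $B$ is at most
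$|B|^{-1/2}\|\nabla(\chi F)\|_2$, and the estimate follows.
\end{proof}

The rest of this section only gives a meaning to the objects in \eqref{intro}. If
$\eta\in\mathcal C_c^\infty(\R^{N+1})$ is supported on a cube $Q$, then
\begin{equation}\label{order}
\|\Theta^*\eta\|_1\lesssim\ell(Q)^{\frac{N+1}2}\,\|\nabla\eta\|_2.
\end{equation}
Indeed, by scaling we may take $\ell(Q)=1$. Then $S_1\eta$ is supported on $3Q$, so
$\|S_1\eta\|_1\lesssim\|\nabla\eta\|_2$ by \eqref{plancherel}, while
$\|L_1\eta\|_1\lesssim\|\eta\|_1\leq\|\partial_t\eta\|_1\leq\|\nabla\eta\|_2$. Thus, for
bounded $u$, the distribution $\nu=\Theta u$ acts continuously on the functions of the
Sobolev space $H^1$ supported on any fixed cube. In particular, the product $\vphi\nu$ is
defined for every Lipschitz function $\vphi$ with compact support.

\begin{rem}\label{fund}
If $\nu$ is a distribution whose potential $u=P*\nu$ is bounded, then $\nu=\Theta u$. This
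is the way in which the hypothesis $\|P*\nu\|_\infty\leq1$ is used in \cite{MP}. For
completeness we check it, with no assumption on the support of $\nu$.

The equality $u=P*\nu$ means that, for each test function $\rho$ and $g=\nu*\rho$, the
integral $P*g$ converges absolutely at every point and equals $u*\rho$. Let $\eta$ be a
test function supported on $\{|t|<T\}$. By \eqref{lambda}, $|\Theta^*\eta(x,t)|\leq
C_\eta\,p_{T+1-t}(x)$ for $|t|<T$, and $\Theta^*\eta$ vanishes elsewhere. Since
$p_r*p_{r'}=p_{r+r'}$, we get
$$\int(P*|g|)\,|\Theta^*\eta|\leq2TC_\eta\,(P*|g|)(0,T+1)<\infty.$$
So Fubini's theorem and \eqref{duhamel} give $\int(u*\rho)\,\Theta^*\eta=\int g\,\eta$. It
remains to let $\rho$ run through an approximate identity.
\end{rem}

\section{The localization theorem}\label{sec-loc}

By Remark \ref{fund}, the following statement contains \cite[Theorem 3.1]{MP}, that is,
the estimate \eqref{intro}.

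\begin{theorem}\label{teoloc}
Let $u\in L^\infty(\R^{N+1})$ and $\nu=\Theta u$. If $\vphi$ is a Lipschitz function
supported on a cube $Q\subset\R^{N+1}$ and $\|\nabla\vphi\|_\infty\leq\ell(Q)^{-1}$, then
$$\|P*(\vphi\nu)\|_\infty\lesssim\|u\|_\infty.$$
\end{theorem}

The proof needs one lemma, in which there is no time variable.

\begin{lemma}\label{commutator}
Let $a,f\in\mathcal C_c^\infty(\R^N)$, with $|a|\leq1$ and $|\nabla a|\leq1$. Then, for all
$r>0$,
$$\big\|[\Lambda,a](p_r*f)\big\|_1\lesssim\log\Big(2+\frac1r\Big)\,\|f\|_1.$$
\end{lemma}

\begin{proof}
Put $g=p_r*f$ and split $\Lambda=S_r+L_r$. For the large jumps,
$$[L_r,a]g(x)=c_N\int_{|h|>r}\frac{a(x)-a(x+h)}{|h|^{N+1}}\,g(x+h)\,dh,$$
and therefore
$$\big\|[L_r,a]g\big\|_1\leq c_N\|g\|_1\int_{|h|>r}\frac{\min(|h|,2)}{|h|^{N+1}}\,dh
\lesssim\log\Big(2+\frac1r\Big)\,\|f\|_1.$$

For the small jumps, fix $z\in\R^N$ and set $B=B(z,r)$ and $b=a-a(z)$. Constants commute
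with $S_r$, so $[S_r,a]g=S_r(bg)-b\,S_rg$. On $3B$ we have $|b|\leq3r$ and
$|\nabla b|\leq1$. Applying Lemma \ref{local}(b) to $bg$ and to $g$, and then Lemma
\ref{local}(a), we obtain
$$\frac1{|B|}\int_B\big|[S_r,a]g\big|\lesssim\sup_{3B}\big(|g|+r|\nabla g|\big)
\lesssim(p_r*|f|)(z).$$
Integrating over $z\in\R^N$ gives $\|[S_r,a]g\|_1\lesssim\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoloc}]
Let $\psi\in\mathcal C_c^\infty(\R^{N+1})$ and $w=\check P*\psi$. Since
$\langle P*(\vphi\nu),\psi\rangle=\langle\nu,\vphi w\rangle$, it suffices by duality to
show that
\begin{equation}\label{goal}
|\langle\nu,\vphi w\rangle|\lesssim\|u\|_\infty\|\psi\|_1.
\end{equation}
We may assume that $\vphi$ is smooth. Indeed, for small $\ve$ its mollifications
$\vphi_\ve$ are supported on $2Q$, they obey the same gradient bound, and
$\vphi_\ve w\to\vphi w$ in $H^1$, so \eqref{goal} passes to the limit by \eqref{order}. The
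theorem is invariant under translations and dilations of $\R^{N+1}$, so we may also assume
that $Q=[0,1]^{N+1}$. Then $|\nabla\vphi|\leq1$ and $|\vphi|\leq1$.

Now $\langle\nu,\vphi w\rangle=\int u\,\Theta^*(\vphi w)$ and, because $\Theta^*w=\psi$,
$$\Theta^*(\vphi w)=\vphi\psi-w\,\partial_t\vphi+[\Lambda,\vphi]w.$$
This function vanishes for $t\notin[0,1]$. For $t\in[0,1]$ we insert the formula
\eqref{duhamel} for $w(\cdot,t)$. The functions $p_r*\psi(\cdot,t+r)$ are uniformly bounded
in $\mathcal C^2(\R^N)$ and vanish for large $r$, so by \eqref{lambda} the commutator
passes under the integral sign. Lemma \ref{commutator} with $a=\vphi(\cdot,t)$, together
with $\|p_r\|_1=1$ for the term $w\,\partial_t\vphi$, yields
$$\big\|\Theta^*(\vphi w)(\cdot,t)\big\|_1\lesssim\|\psi(\cdot,t)\|_1
+\int_t^\infty\log\Big(2+\frac1{\tau-t}\Big)\,\|\psi(\cdot,\tau)\|_1\,d\tau.$$
For every $\tau\in\R$,
$$\int_0^1\log\Big(2+\frac1{|\tau-t|}\Big)\,dt\leq2\int_0^1\log\Big(2+\frac1r\Big)\,dr
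\lesssim1.$$
Hence, integrating over $t\in[0,1]$, we get $\|\Theta^*(\vphi w)\|_1\lesssim\|\psi\|_1$.
This proves \eqref{goal}.
\end{proof}

\section{Capacity and removable sets}\label{sec-cap}

The characterization of removable sets follows from Theorem \ref{teoloc} by the same
standard argument as in \cite[Theorem 4.2]{MP}.

\begin{theorem}\label{teorem}
For a compact set $E\subset\R^{N+1}$, the following are equivalent:
\begin{itemize}
\item[(a)] $E$ is removable for the bounded solutions of $\Theta u=0$.
\item[(b)] $\gamma_\Theta^{1/2}(E)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a), and let $\nu$ be supported on $E$ with $u=P*\nu$ bounded. By Remark \ref{fund},
$\Theta u=\nu$, which vanishes outside $E$. Hence $\nu=0$, and (b) follows.

Assume (b), and let $u$ be a bounded function such that $\nu=\Theta u$ is supported on $E$.
For every $\vphi\in\mathcal C_c^\infty(\R^{N+1})$, the distribution $\vphi\nu$ is supported
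on $E$, and its potential is bounded by Theorem \ref{teoloc}. Therefore
$$|\langle\nu,\vphi\rangle|=|\langle\vphi\nu,1\rangle|
\leq\gamma_\Theta^{1/2}(E)\,\|P*(\vphi\nu)\|_\infty=0.$$
Thus $\Theta u=0$ in $\R^{N+1}$.
\end{proof}

\end{document}
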